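\documentclass[11pt,letterpaper]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\RO}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\MW}{\mathsf{MW}}
\newcommand{\LM}{\mathsf{LM}}
\newcommand{\MSeg}{\mathrm{MSeg}}
\newcommand{\abs}{\lvert\cdot\rvert}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{algo}[thm]{Algorithm}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the algorithms for the Pyasetskii involution]{A short proof of the algorithms for the Pyasetskii involution for classical groups}
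\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hazeltine and Lo showed that the Pyasetskii involution on $L$-parameters of $\Sp_{2n}$, $\SO_{2n+1}$ and $\RO_{2n}$ is computed by the algorithms of M{\oe}glin-Waldspurger and Lanard-M{\'i}nguez. We give a short proof by linear algebra. It uses no representation theory of $p$-adic groups and does not assume that either algorithm is an involution. The corresponding theorem for $\GL_n$ is recovered as a special case.
\end{abstract}

\maketitle

\section{Introduction}

Fix a $p$-adic field $F$ and write $W_F$ for its Weil group. Let $G_n$ be one of the split groups $\Sp_{2n}(F)$, $\SO_{2n+1}(F)$, or a quasi-split group $\RO_{2n}(F)$. The $L$-parameters of $G_n$ with a given infinitesimal parameter $\lambda$ index the orbits of a group $H_\lambda$ on the Vogan variety $V_\lambda$. They also index its orbits on the dual space $V_\lambda^*$. Pyasetskii (\cite{Pya75}) matched these two sets of orbits through their conormal bundles. The resulting permutation $\phi\mapsto\widehat\phi$ of $L$-parameters is the \emph{Pyasetskii involution}.

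For general linear groups, M{\oe}glin and Waldspurger (\cite{MW86}) computed it by an algorithm on multi-segments, which also computes the Zelevinsky involution. A closed formula is due to Knight and Zelevinsky (\cite{KZ96}; see also \cite{Rin99}). For $\Sp_{2n}(F)$ and $\SO_{2n+1}(F)$, Lanard and M{\'i}nguez (\cite{LM25}) found an algorithm of the same kind for the Aubert-Zelevinsky involution. Hazeltine and Lo then proved the following result, whose terms are recalled in \S\ref{sec reduction}.

\begin{thm}[{\cite[Theorem 1.1]{HL26}}]\label{thm main}
Let $\m=\sum_{[\rho]\in R}\m_{[\rho]}$ be the multi-segment of an $L$-parameter $\phi$ of $G_n$, decomposed along the lines $[\rho]$. The multi-segment of $\widehat\phi$ is $\sum_{[\rho]\in R}\m_{[\rho]}^\sharp$, where
\[
\m_{[\rho]}^\sharp=\begin{cases}
\MW(\m_{[\rho]})&\text{if $[\rho]$ is non-selfdual or of good parity},\\
\LM(\m_{[\rho]})&\text{if $[\rho]$ is of bad parity}.
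\end{cases}
\]
Here $\MW$ is the M{\oe}glin-Waldspurger algorithm (Algorithm \ref{algo MW}) and $\LM$ is the bad parity algorithm of Lanard-M{\'i}nguez (Algorithm \ref{algo LM}).
\end{thm}

The difficulty lies in bad parity. There the proof in \cite{HL26} fixes $f\in V_\lambda$ and writes the operators $g\in V_\lambda^*$ commuting with $f$ in coordinates. It establishes cancellations among sums over sequences of segments and normalizes $g$ by two explicit conjugations. This yields one inequality in the closure ordering. Equality is then deduced from the fact that $\LM$ is an involution, which comes from the main theorem of \cite{LM25} on representations. One may also approach the question through ABV-packets, as in \cite[\S 8]{HL26}, and the relation between the Aubert-Zelevinsky involution and the Fourier transform (\cite{EM97,AO26}). That route still needs \cite{LM25} to reach the algorithm.

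We prove the recursion that defines $\LM$ directly, as an equality. After a standard reduction, $f$ and $g$ are commuting skew-adjoint operators of degrees $1$ and $-1$ on a graded space. Take a vector $v$ of top degree and put $U=\BC[g]v$. Bad parity forces $U$ to be isotropic, so $f$ and $g$ induce operators $\bar f$ and $\bar g$ on $U^\perp/U$. The proof rests on two observations.
\begin{itemize}
\item The vectors $v,gv,g^2v,\dots$ single out a sequence of segments of $f$. The sequences that occur are exactly those allowed by the algorithm, and passing to $\bar f$ shortens these segments and their duals (Lemma \ref{lem f}).
\item With $g$ held fixed, every operator commuting with $\bar g$ lifts to one commuting with $g$: extend it by zero (Lemma \ref{lem g}).
\end{itemize}
By the second observation, if we fix $g$ and vary $f$, a generic pair $(f,g)$ gives a generic pair $(\bar f,\bar g)$. This is what makes the involutivity of $\LM$ unnecessary. The only results we quote are those needed to state Theorem \ref{thm main}: the description of $L$-parameters by orbits and by selfdual representations, and Pyasetskii's theorem.

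Several ideas are taken from earlier work. Following a top degree vector under $g$ is the strategy of \cite{MW86} and \cite{HL26}. The reduction in \S\ref{sec reduction}, the comparison of two permutations in \S\ref{sec good}, and the test operator in Lemma \ref{lem f}(b) follow \cite{HL26}. Lemma \ref{lem isotropic} is a coordinate-free counterpart of the cancellation in \cite[\S 7.4]{HL26}. Induction through generic submodules and quotients is familiar for Lusztig's nilpotent varieties (\cite{KS97,AL21}), and isotropic subquotients are used for quivers with involution in \cite{Eno08}.

The paper is organized as follows. We collect the background in \S\ref{sec Vogan} and pass to graded vector spaces in \S\ref{sec reduction}, where the non-selfdual case is identified with that of $\GL_n$. Good parity is deduced from the $\GL_n$ case in \S\ref{sec good}. Bad parity is treated in \S\ref{sec bad}, without using the $\GL_n$ case, which we derive from it in \S\ref{sec GL}.

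\section{Vogan variety}\label{sec Vogan}

Let $M$ be the standard representation of the dual group of $G_n$. It carries a non-degenerate $\epsilon$-symmetric form, where $\epsilon=-1$ for $\SO_{2n+1}(F)$ and $\epsilon=1$ otherwise. Parameters of $\RO_{2n}(F)$ are taken up to $\RO_{2n}(\BC)$-conjugacy. By \cite[Theorem 8.1]{GGP12}, the $L$-parameters of $G_n$ are then the isomorphism classes of admissible representations $\phi$ of $W_F\times\SL_2(\BC)$ of dimension $\dim M$ which preserve a non-degenerate $\epsilon$-symmetric form and have the determinant prescribed by $G_n$.

Let $\Phi_\lambda(G_n)$ be the finite set of $L$-parameters with infinitesimal parameter $\lambda$. We choose representatives with $\phi(w,\mathrm{diag}(|w|^{1/2},|w|^{-1/2}))=\lambda(w)$. Let $\mathfrak g^\vee$ be the Lie algebra of skew-adjoint operators on $M$, and put
\begin{align*}
V_\lambda&=\{f\in\mathfrak g^\vee\mid\Ad(\lambda(w))f=|w|f\text{ for all }w\in W_F\},\\
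V_\lambda^*&=\{g\in\mathfrak g^\vee\mid\Ad(\lambda(w))g=|w|^{-1}g\text{ for all }w\in W_F\}.
\end{align*}
Both spaces are acted on by the centralizer $H_\lambda$ of $\lambda$ in the isometry group of $M$. (For $\Sp_{2n}(F)$ this enlarges the usual centralizer by $\{\pm1\}$, which acts trivially.) Let $C_\phi\subseteq V_\lambda$ be the orbit of $d\phi\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Its transpose ${}^tC_\phi\subseteq V_\lambda^*$ is the orbit of $d\phi\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. These assignments are bijections
\begin{equation}\label{eq orbits}
V_\lambda/H_\lambda\longleftrightarrow\Phi_\lambda(G_n)\longleftrightarrow V_\lambda^*/H_\lambda;
\end{equation}
see \cite[Proposition 4.2 and \S 6]{CFMMX22}. The case of $\RO_{2n}$ follows from that of $\SO_{2n}$, because the constructions commute with conjugation by $\RO_{2n}(\BC)$.

\subsection{Pyasetskii involution}

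\begin{thm}[\cite{Pya75}]\label{thm Pya}
Let a complex linear algebraic group $H$ act linearly on $V$ with finitely many orbits. There is a unique bijection $C\mapsto C^*$ from $V/H$ to $V^*/H$ such that the conormal bundles of $C$ and $C^*$ have the same closure in $V\times V^*$.
\end{thm}

This is usually stated for connected $H$. By uniqueness, the bijection for $H^0$ is $H/H^0$-equivariant, which gives the general case.

The trace form identifies $V_\lambda^*$ with the dual of $V_\lambda$, and $\widehat\phi$ is defined by $(C_\phi)^*={}^tC_{\widehat\phi}$. The conormal spaces to the orbits at $f\in V_\lambda$ and at $g\in V_\lambda^*$ are the commutants
\[
Z(f)=\{g'\in V_\lambda^*\mid[f,g']=0\},\qquad Z(g)=\{f'\in V_\lambda\mid[f',g]=0\}.
\]
The same definitions apply to general linear groups. As usual, \emph{generic} means lying in a suitable dense Zariski open subset.

\begin{lemma}\label{lem generic}
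For $f\in C$, the set $C^*\cap Z(f)$ is open and dense in $Z(f)$. For $g\in C^*$, the set $C\cap Z(g)$ is open and dense in $Z(g)$.
\end{lemma}
\begin{proof}
Both conormal bundles are open and dense in their common closure. Their intersection is therefore non-empty and open in each of them. Being $H_\lambda$-stable, it meets every fiber of either bundle.
\end{proof}

\subsection{Multi-segments and ranks}

A \emph{segment} is a set $\Delta=[b,e]=\{b,b+1,\dots,e\}\subset\R$. It has end $e(\Delta)=e$ and length $l(\Delta)=e-b+1$. Put $\Delta^\vee=[-e,-b]$ and $\Delta^-=[b,e-1]$. A \emph{multi-segment} is a finite multi-set of segments. We write it as a sum and discard empty segments.

A \emph{graded space} is a finite-dimensional complex vector space $W=\bigoplus_{a\in\delta+\Z}W_a$, where $\delta\in\R$. An operator $T$ on $W$ of degree $\pm1$ has a homogeneous Jordan basis. The degrees in each Jordan block form a segment, and $\m(T)$ denotes the sum of these segments. Let $\rk_{a,b}(\m)$ be the number of segments of $\m$ containing $[a,b]$, for $a\le b$. These numbers determine $\m$ by inclusion-exclusion, and $\rk_{a,b}(\m(T))$ is the rank of $T^{b-a}$ between $W_a$ and $W_b$.

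We grade the dual space $W^\vee$ by $(W^\vee)_a=\Hom(W_{-a},\BC)$. The operator $T^\vee=-{}^tT$ on $W^\vee$ has the same degree as $T$, and $\m(T^\vee)=\m(T)^\vee$.

\section{Reduction to graded spaces}\label{sec reduction}

\subsection{Decomposition of Vogan variety}

The \emph{line} of an irreducible representation $\rho$ of $W_F$ is $[\rho]=\{\rho\abs^k\mid k\in\Z\}$. Write it as $\{\rho^u\abs^a\mid a\in\delta+\Z\}$ with $\rho^u$ unitary and $\delta\in\R$. If $R$ is the set of lines occurring in $\lambda$, then
\[
M=\bigoplus_{[\rho]\in R}\rho^u\otimes W_{[\rho]},\qquad W_{[\rho]}=\bigoplus_{a\in\delta+\Z}\Hom_{W_F}(\rho^u\abs^a,M).
\]
By Schur's lemma, elements of $H_\lambda$, $V_\lambda$ and $V_\lambda^*$ act through operators of degree $0$, $1$ and $-1$ on the graded spaces $W_{[\rho]}$. The part $\m_{[\rho]}$ of the multi-segment of $\phi$ is the multi-segment on $W_{[\rho]}$ of any element of $C_\phi$, or equally of ${}^tC_\phi$. Explicitly, let $S_l$ be the $l$-dimensional irreducible representation of $\SL_2(\BC)$. Then a summand $\rho^u\abs^x\otimes S_l$ of $\phi$ contributes the segment of center $x$ and length $l$.

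The form on $M$ pairs the summand of $[\rho]$ perfectly with that of $[\rho^\vee]$, and trivially with all others. Hence the triple $(H_\lambda,V_\lambda,V_\lambda^*)$ is a product indexed by the sets $\{[\rho],[\rho^\vee]\}$, and so is each commutant. By Lemma \ref{lem generic}, it suffices to prove Theorem \ref{thm main} for each factor.

\subsection{The non-selfdual case}

Suppose that $[\rho]$ is \emph{non-selfdual}, that is, $[\rho]\ne[\rho^\vee]$. The action on $W=W_{[\rho]}$ is then unconstrained, and it determines the action on $W_{[\rho^\vee]}$ by duality. The factor thus consists of $\prod_a\GL(W_a)$ and the spaces of all operators on $W$ of degrees $1$ and $-1$. So this case of Theorem \ref{thm main} is Theorem \ref{thm GL} below, which we reprove in \S\ref{sec GL}.

\begin{algo}[\cite{MW86}]\label{algo MW}
Put $\MW(0)=0$. For a multi-segment $\m\ne0$ in $\delta+\Z$, proceed as follows.
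\begin{enumerate}
\item[Step 1:] Let $d$ be the largest end in $\m$, and let $\Delta_0$ be the shortest segment of $\m$ with end $d$.
\item[Step 2:] For $k=1,2,\dots$, let $\Delta_k$ be the shortest segment of $\m$ such that
\begin{equation}\label{eq precede}
e(\Delta_k)=d-k\quad\text{and}\quad l(\Delta_k)\ge l(\Delta_{k-1}).
\end{equation}
Stop when there is none, and let $\Delta_r$ be the last segment chosen.
\item[Step 3:] Put $\MW(\m)=[d-r,d]+\MW\bigl(\m-\sum_k\Delta_k+\sum_k\Delta_k^-\bigr)$.
\end{enumerate}
\end{algo}

Given the ends, the inequality in \eqref{eq precede} is the usual condition that $\Delta_k$ precedes $\Delta_{k-1}$.

\begin{thm}[\cite{MW86}]\label{thm GL}
Let $f$ be an operator of degree $1$ on a graded space. A generic operator $g$ of degree $-1$ commuting with $f$ satisfies $\m(g)=\MW(\m(f))$.
\end{thm}

\subsection{Good and bad parity}\label{sec parity}

Suppose that $[\rho]=[\rho^\vee]$. Then $\delta\in\frac12\Z$, and $\rho^u$ preserves a non-degenerate $\epsilon_{\rho^u}$-symmetric form. Put $\eta=\epsilon\epsilon_{\rho^u}$ and $W=W_{[\rho]}$. The form on $\rho^u\otimes W$ is the tensor product of the form on $\rho^u$ with a non-degenerate $\eta$-symmetric form on $W$ satisfying
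\[
\langle W_a,W_b\rangle=0\quad\text{unless }a+b=0.
\]
We say that $[\rho]$, or any graded space $W$ with such a form, is of \emph{good parity} if $\eta(-1)^{2\delta}=1$, and of \emph{bad parity} if $\eta(-1)^{2\delta}=-1$. Up to graded isometry, $W$ is determined by $\eta$ and the numbers $\dim W_a$.

The corresponding factor $(H,V,V^*)$ consists of the isometries of $W$ of degree $0$ and the skew-adjoint operators of degrees $1$ and $-1$. Let $\MSeg(W)$ be the set of multi-segments $\m$ in $\delta+\Z$ such that $\rk_{a,a}(\m)=\dim W_a$ for all $a$, and
\begin{itemize}
\item in good parity, $\m=\m^\vee$;
\item in bad parity, $\m=\n+\n^\vee$ for some $\n$. Equivalently, $\m=\m^\vee$ and every selfdual segment has even multiplicity.
\end{itemize}

\begin{lemma}\label{lem orbits}
The map $T\mapsto\m(T)$ identifies both $V/H$ and $V^*/H$ with $\MSeg(W)$.
\end{lemma}
\begin{proof}
The triple $(H,V,V^*)$ belongs to the infinitesimal parameter of a split classical group that acts on $W_a$ by $\abs^a$. By \eqref{eq orbits}, its orbits correspond to the representations $\bigoplus_i\abs^{x_i}\otimes S_{l_i}$ with this infinitesimal parameter that preserve a non-degenerate $\eta$-symmetric form. Such a form exists if and only if the representation is selfdual and each selfdual irreducible summand of sign $-\eta$ has even multiplicity (\cite[\S\S 3--4]{GGP12}). The selfdual irreducible summands are of the form $S_{2a+1}$ with $a\in\delta+\Z$, and have sign $(-1)^{2\delta}$.
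\end{proof}

Thus $C\mapsto C^*$ becomes a permutation $\m\mapsto\widehat\m$ of $\MSeg(W)$, which it remains to compute. By Lemma \ref{lem generic}, the relation $\m(g)=\widehat{\m(f)}$ defines a dense open subset of $Z(f)$ when $f$ is fixed, and a dense open subset of $Z(g)$ when $g$ is fixed.

\section{The good parity case}\label{sec good}

\begin{prop}\label{prop good}
If $W$ is of good parity, then $\widehat\m=\MW(\m)$ for all $\m\in\MSeg(W)$.
\end{prop}
\begin{proof}
By Theorems \ref{thm Pya} and \ref{thm GL}, $\MW$ permutes the multi-segments with the graded dimension of $W$. It commutes with $\m\mapsto\m^\vee$, since $f$ and $g$ commute if and only if $f^\vee$ and $g^\vee$ do. Hence it permutes $\MSeg(W)$.

Take $f\in V$ with $\m(f)=\m$. The space $Z(f)$ lies in the space of all operators of degree $-1$ commuting with $f$, and a generic element of the latter maximizes every rank. Therefore
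\[
\rk_{a,b}(\widehat\m)\le\rk_{a,b}(\MW(\m)).
\]
The two sides have the same sum over $\m\in\MSeg(W)$, as both maps are permutations. So equality holds for all $\m$, $a$ and $b$.
\end{proof}

\section{The bad parity case}\label{sec bad}

In this section $W$ is of bad parity, and we prove the following theorem.

\begin{thm}\label{thm bad}
We have $\widehat\m=\LM(\m)$ for all $\m\in\MSeg(W)$.
\end{thm}

\subsection{The algorithm}

\begin{algo}[{\cite[\S 5.2]{LM25}}]\label{algo LM}
Put $\LM(0)=0$. For $0\ne\m\in\MSeg(W)$, choose $d$ and $\Delta_0,\dots,\Delta_r$ by Steps 1 and 2 of Algorithm \ref{algo MW}, requiring in Step 2 both \eqref{eq precede} and the condition
\begin{equation}\label{eq twice}
\text{if $\Delta_k^\vee=\Delta_j$ for some $j<k$, then $\Delta_k$ occurs at least twice in $\m$.}
\end{equation}
Then put $\LM(\m)=[d-r,d]+[-d,r-d]+\LM(\m^\#)$, where
\begin{equation}\label{eq sharp}
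\m^\#=\m-\sum_{k=0}^r\bigl(\Delta_k+\Delta_k^\vee\bigr)+\sum_{k=0}^r\bigl(\Delta_k^-+(\Delta_k^-)^\vee\bigr).
\end{equation}
\end{algo}

A \emph{chain} of $\m$ is any sequence $\Delta_0,\dots,\Delta_r$ of segments of $\m$ with $e(\Delta_0)=d$ that satisfies \eqref{eq precede} and \eqref{eq twice} for $1\le k\le r$. We call the one chosen by the algorithm the \emph{leading chain}.

The segments of a chain are distinct. So a segment occurs at most twice in $\sum_k(\Delta_k+\Delta_k^\vee)$, and twice only if it has the form $\Delta_k=\Delta_j^\vee$. By \eqref{eq twice} and the definition of $\MSeg(W)$, this sum is contained in $\m$. Hence \eqref{eq sharp} makes sense for every chain, and we can write
\begin{equation}\label{eq half}
\m=\n+\n^\vee\quad\text{with}\quad\Delta_0+\dots+\Delta_r\subseteq\n.
\end{equation}

\subsection{An isotropic subspace}

Assume $W\ne0$ and let $d$ be its top degree. Consider a \emph{triple} $(f,g,v)$, by which we mean commuting operators $f\in V$, $g\in V^*$ and a non-zero vector $v\in W_d$. Let $r$ be maximal with $g^rv\ne0$, and put
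\[
U=\BC v\oplus\BC gv\oplus\dots\oplus\BC g^rv.
\]
Since $fv\in W_{d+1}=0$, we have $fU=0$. Since $f$ is skew-adjoint, $f^sW=(\ker f^s)^\perp$ for all $s\ge0$.

\begin{lemma}\label{lem isotropic}
Let $s\ge0$ and $x,y\in W$. If $f^sx$ and $f^sy$ lie in $U$, then $\langle x,f^sy\rangle=0$. In particular, $U$ is isotropic.
\end{lemma}
\begin{proof}
We may take $x$ and $y$ homogeneous. As $\langle x,f^sy\rangle=\pm\langle y,f^sx\rangle$, we may also assume that $f^sx\ne0$ and $\deg x\ge\deg y$. Then $f^sy$ is a multiple of $g^tf^sx$ for some $t\ge0$. Now $\langle x,g^tf^sx\rangle$ vanishes for reasons of degree unless $t-s=2\deg x$. In that case $(-1)^{s+t}=(-1)^{2\delta}$, and bad parity gives
\[
\langle x,g^tf^sx\rangle=(-1)^{s+t}\langle g^tf^sx,x\rangle=\eta(-1)^{2\delta}\langle x,g^tf^sx\rangle=-\langle x,g^tf^sx\rangle.\qedhere
\]
\end{proof}

It follows that $\overline W=U^\perp/U$ is again a graded space of bad parity, on which $f$ and $g$ induce commuting skew-adjoint operators $\bar f$ and $\bar g$. Note that $U$, $\overline W$ and $\bar g$ depend only on $g$ and $v$.

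\begin{lemma}\label{lem g}
We have $\m(g)=[d-r,d]+[-d,r-d]+\m(\bar g)$. Moreover, the linear map $Z(g)\to Z(\bar g)$, $f\mapsto\bar f$, is surjective.
\end{lemma}
\begin{proof}
Choose $v'\in W_{r-d}$ with $\langle g^rv,v'\rangle=1$, and let $U'$ be the span of $v',gv',\dots,g^rv'$. It is $g$-stable, since $g^{r+1}v'\in W_{-d-1}=0$. The pairing $\langle g^kv,g^jv'\rangle$ is $\pm1$ if $j+k=r$ and $0$ otherwise. As $U$ is isotropic, the sum $U\oplus U'$ is therefore direct and non-degenerate. Its orthogonal complement $W'$ is graded and $g$-stable, and
\[
W=U\oplus U'\oplus W',\qquad U^\perp=U\oplus W'.
\]
Thus $W'\cong\overline W$, compatibly with the forms and with $g$. This gives the formula for $\m(g)$. To lift an element of $Z(\bar g)$, view it as an operator on $W'$ and extend it by zero on $U\oplus U'$.
\end{proof}

\subsection{The chain of a triple}

For $0\le k\le r$, let $l_k\ge1$ be the integer such that
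\[
g^kv\in f^{l_k-1}W\setminus f^{l_k}W,
\]
and let $\Delta_k$ be the segment with end $d-k$ and length $l_k$.

\begin{lemma}\label{lem f}
Let $\m=\m(f)$.
\begin{enumerate}
\item[(a)] The sequence $\Delta_0,\dots,\Delta_r$ is a chain of $\m$.
\item[(b)] Every chain of $\m$ arises in this way from some triple $(f_0,g_0,v_0)$ with $\m(f_0)=\m$.
\item[(c)] The multi-segment $\m(\bar f)$ is given by \eqref{eq sharp}, applied to the chain in (a).
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The lengths $l_k$ are non-decreasing because $g$ preserves each $f^sW$. This gives \eqref{eq precede}. Put $K^l=\ker f\cap f^{l-1}W$. For a segment $\Delta$ of length $l$, let $Q_\Delta$ be the part of $K^l/K^{l+1}$ of degree $e(\Delta)$. The last vectors of the Jordan blocks of type $\Delta$ give a basis of $Q_\Delta$, so $\dim Q_\Delta$ is the multiplicity of $\Delta$ in $\m$. As $g^kv$ has non-zero class in $Q_{\Delta_k}$, each $\Delta_k$ occurs in $\m$.

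On $K^l=f^{l-1}(\ker f^l)$ there is a well-defined bilinear form
\[
B(f^{l-1}x,f^{l-1}y)=\langle x,f^{l-1}y\rangle=\pm\langle y,f^{l-1}x\rangle\qquad(x,y\in\ker f^l).
\]
Its radical is $K^l\cap(\ker f^l)^\perp=K^{l+1}$. Comparing degrees, we see that $B$ pairs $Q_\Delta$ perfectly with $Q_{\Delta^\vee}$. If $\Delta_k^\vee=\Delta_j$, the classes of $g^kv$ and $g^jv$ are thus non-zero vectors in dual spaces. They are orthogonal by Lemma \ref{lem isotropic}. Hence $\dim Q_{\Delta_k}\ge2$, which is \eqref{eq twice}.

(b) In this part, let $\Delta_0,\dots,\Delta_r$ be any chain, and take $\n$ as in \eqref{eq half}. Let $f_1$ be an operator of degree $1$ on a graded space $X$ with $\m(f_1)=\n$. Fix a Jordan basis, and let $x_k(a)$, $a\in\Delta_k$, be the vectors of one block of type $\Delta_k$. Put
\[
g_1x_k(a)=x_{k+1}(a-1)\qquad(0\le k<r,\ a\in\Delta_k),
\]
and let $g_1$ vanish on the other basis vectors. By \eqref{eq precede}, the translate $\Delta_k-1$ is contained in $\Delta_{k+1}$ and has the same end. So $g_1$ is well defined and commutes with $f_1$. The space $X\oplus X^\vee$, with its hyperbolic $\eta$-symmetric form, has the graded dimension of $W$ and may be identified with it. The triple $(f_1\oplus f_1^\vee,\,g_1\oplus g_1^\vee,\,x_0(d))$ gives the required chain.

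(c) Fix a segment $[a,b]$, and put $s=b-a$ and $N=U\cap f^sW$. If $f^sx\in U$, then Lemma \ref{lem isotropic} says that $x\in N^\perp=U^\perp+\ker f^s$. Hence
\[
N\subseteq f^s(U^\perp)\subseteq f^sW.
\]
The quotient $f^s(U^\perp)/N$ is the image of $\bar f^s$. The map $f^s$, which has degree $s$, identifies $W/(U^\perp+\ker f^s)\cong N^\vee$ with $f^sW/f^s(U^\perp)$. Counting dimensions in degree $b$, we get
\[
\rk_{a,b}(\m)-\rk_{a,b}(\m(\bar f))=\dim N_b+\dim N_{-a}.
\]
Now $\dim N_b$ is $1$ if some $\Delta_k$ has end $b$ and length greater than $s$, and is $0$ otherwise. In other words,
\[
\dim N_b=\sum_k\bigl(\rk_{a,b}(\Delta_k)-\rk_{a,b}(\Delta_k^-)\bigr).
\]
The same identity for $[-b,-a]$ reads
\[
\dim N_{-a}=\sum_k\bigl(\rk_{a,b}(\Delta_k^\vee)-\rk_{a,b}((\Delta_k^-)^\vee)\bigr).
\]
So $\m(\bar f)$ has the same ranks as the right side of \eqref{eq sharp}, and the two are equal.
\end{proof}

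\subsection{\texorpdfstring{Proof of Theorem \ref{thm bad}}{Proof of the bad parity theorem}}

We use induction on $\dim W$, the case $W=0$ being trivial. Let $\Delta_0,\dots,\Delta_r$ be the leading chain of $\m$, and let $C\subseteq V$ be the orbit with multi-segment $\m$. By Lemma \ref{lem f}(b), the leading chain comes from a triple $(f_0,g_0,v)$ with $f_0\in C$. Fix this $v$ and put
\[
\Omega=\{(f,g)\in C\times V^*\mid g^kv\notin f^{l(\Delta_k)}W\text{ for }0\le k\le r\}.
\]
This set contains $(f_0,g_0)$. It is open in $C\times V^*$, because each power of $f$ has constant rank on $C$.

For any commuting pair $(f,g)\in\Omega$, the chain $\Delta'_0,\dots,\Delta'_{r'}$ given by Lemma \ref{lem f}(a) for $(f,g,v)$ is the leading chain. Indeed, the definition of $\Omega$ gives $r'\ge r$ and $l(\Delta'_k)\le l(\Delta_k)$ for $k\le r$. The algorithm always takes the shortest allowed segment, so $\Delta'_k=\Delta_k$ successively for $k=0,\dots,r$. It stops only when no segment is allowed, so $r'=r$.

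We first move $g_0$. By Lemma \ref{lem generic}, there is a $g\in Z(f_0)$ with $\m(g)=\widehat\m$ and $(f_0,g)\in\Omega$. Fix this $g$, and with it $\overline W$ and $\bar g$.

We next move $f_0$ inside the vector space $Z(g)$. Consider the two conditions on $f\in Z(g)$
\[
(f,g)\in\Omega,\qquad\m(\bar g)=\widehat{\m(\bar f)}.
\]
The first holds at $f_0$, and it is open because $C\cap Z(g)$ is open in $Z(g)$ by Lemma \ref{lem generic}. By the same lemma for $\overline W$, the second says that $\bar f$ lies in a dense open subset of $Z(\bar g)$. Since $Z(g)\to Z(\bar g)$ is surjective by Lemma \ref{lem g}, it too defines a non-empty open subset of $Z(g)$.

Hence some $f$ satisfies both conditions. For this $f$, Lemma \ref{lem f}(c) gives $\m(\bar f)=\m^\#$. By Lemma \ref{lem g} and the induction hypothesis,
\[
\widehat\m=\m(g)=[d-r,d]+[-d,r-d]+\widehat{\m^\#}=\LM(\m).
\]
This proves the theorem. \qed

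\section{General linear groups}\label{sec GL}

\begin{proof}[Proof of Theorem \ref{thm GL}]
Let $f$ act on $X$ and put $\n=\m(f)$. The statement is unchanged by translating all degrees, so we may assume that the degrees of $X$ are positive integers. With its hyperbolic alternating form, $W=X\oplus X^\vee$ is of bad parity. Since $W_0=0$, the skew-adjoint operators on $W$ of degree $\pm1$ are exactly the operators $T\oplus T^\vee$, with $T$ of degree $\pm1$ on $X$. For generic $g$ commuting with $f$, Theorem \ref{thm bad} therefore gives
\[
\m(g)+\m(g)^\vee=\LM(\n+\n^\vee).
\]
No segment of $\n+\n^\vee$ ends at $0$. So the leading chain stays in $\n$, and \eqref{eq twice} is vacuous. By induction on $\dim X$, we get $\LM(\n+\n^\vee)=\MW(\n)+\MW(\n)^\vee$. Comparing the segments in positive degrees gives $\m(g)=\MW(\n)$.
\end{proof}

Theorem \ref{thm GL}, Proposition \ref{prop good} and Theorem \ref{thm bad} cover the three kinds of factors in \S\ref{sec reduction}, so Theorem \ref{thm main} is proved.

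\end{document}
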